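# Flexible budgets in Adwords: a short proof, and the exact ratio for every horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kang and Udwani showed that in $D$-day Adwords with $\delta$-flexible budgets the optimal competitive ratio tends to $1-e^{-\delta}$. They also gave a guarantee for every finite $D$, and the exact ratio on instances where the offline optimum exhausts all budgets. We give a short, self-contained proof of these results, for their algorithm and with their constants. The guarantee follows by telescoping one inequality about concave functions. The impossibility bound follows from the symmetry of one non-adaptive instance. The same two arguments give the optimal ratio on general instances for every $D$ and $\delta$, which Kang and Udwani left open.

## 1. Introduction

### The model

Fix an integer $D\ge1$ and a real $\delta\in[1,D]$. Advertiser $i$ has a nominal daily budget $B_i>0$. Queries arrive online over $D$ days. Query $t$ reveals bids $b_{it}\ge0$ and must be assigned at once to at most one advertiser.

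The online algorithm may charge advertiser $i$ at most $\delta B_i$ per day and $DB_i$ in total. The offline optimum may charge at most $B_i$ per day. As in [KU], the winner pays its bid, truncated to what its limits still allow. We measure the spending of advertiser $i$ in units of $B_i$.

Write $\mathrm{ALG}$ and $\mathrm{OPT}$ for the two revenues, and $\mathrm{ALG}_d$ and $\mathrm{OPT}_d$ for their day-$d$ parts. Let $\gamma=\max_{i,t}b_{it}/B_i$. Competitive ratios are taken in the small-bid limit $\gamma\to0$. An instance has *perfect utilization* if the offline optimum exhausts every budget on every day.

Let $Z,Z_1,Z_2,\dots$ be independent exponential random variables of mean one, and put
$$
Y=\min\{Z,\delta\},\qquad Y_k=\min\{Z_k,\delta\},\qquad S_m=Y_1+\dots+Y_m,\qquad v_m=\mathbb E\min\{D,S_m\}.
$$
Thus $v_0=0$ and $v_1=\mathbb EY=1-e^{-\delta}$.

### Previous results

For $D=\delta=1$ this is the Adwords problem of Mehta, Saberi, Vazirani and Vazirani [MSVV], whose optimal ratio is $1-1/e$. Kang and Udwani [KU] introduced the multi-day model and the following algorithm, which we call the *KU algorithm*.

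Suppose an advertiser began day $d$ with remaining total budget $r$ and has spent $x$ so far that day. With $c=\min\{r,\delta\}$, its bid is multiplied by $1-f(x\mid r,d)$, where
$$
f(x\mid r,d)=e^{x-c}+\int_x^c e^{x-z}\Pr(S_{D-d}\ge r-z)\,dz. \tag{1}
$$
The query goes to the largest positive reduced bid, and is discarded if there is none.

Their main results are as follows. We state (a) with an explicit dependence on $\gamma$.

**Theorem 1 (Kang and Udwani).**

**(a)** *The KU algorithm satisfies $(1+\gamma)\mathrm{ALG}\ge(v_D-v_{D-1})\,\mathrm{OPT}$ on every instance, and $(1+\gamma)\mathrm{ALG}\ge(v_D/D)\,\mathrm{OPT}$ under perfect utilization.*

**(b)** *No online algorithm, even a randomized one, has competitive ratio above $v_D/D$ under perfect utilization, or above $1-e^{-\delta}$ on general instances.*

**(c)** *For fixed $\delta$, the competitive ratio of the KU algorithm tends to the optimal value $1-e^{-\delta}$ as $D\to\infty$.*

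By a further argument they showed that the optimal ratio on general instances is about $0.701$ when $D=\delta=2$. They posed the case of general $(D,\delta)$ as an open problem.

### What is new

The main contribution is a simpler proof of Theorem 1, given in Sections 2–4. The only earlier proof I know is that of [KU], and none of its lemmas is assumed here.

* **The guarantee.** In [KU], one checks that the penalties (1) are monotone and Lipschitz, builds an LP-free dual certificate, and reduces to a factor-revealing program. That program is then solved using an equalization lemma, an exponential reinterpretation and backward induction. Here we observe that the algorithm is greedy for $G(x)=\mathbb E\,g(x+Z)$, for a concave $g$. The identity $G'=G-g$ gives a one-day inequality, which telescopes.

* **The impossibility bound.** In [KU], one reduces to deterministic fractional algorithms, and an adaptive adversary regroups the advertisers every day into slabs by their spending. A potential recursion then controls the errors from slab width, small slabs and bid size. Here the groups are fixed in advance by hidden random labels, and symmetry bounds each advertiser's expected spending directly.

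The one-day inequality holds for arbitrary concave $g$, subject to a normalization. This lets us settle the open problem in Section 5.

**Theorem 2.** *For every $D$ and $\delta\in[1,D]$, the optimal competitive ratio on general instances is*
$$
\rho^*=\min_\tau\frac{\mathbb E\min\{D,S_\tau\}}{\mathbb E\,\tau},
$$
*where $\tau$ ranges over the stopping times of $Z_1,\dots,Z_D$ with $1\le\tau\le D$. A deterministic algorithm achieves $(1+\gamma)\mathrm{ALG}\ge\rho^*\,\mathrm{OPT}$, and no randomized algorithm has a larger ratio.*

**Borrowed ideas.** Running greedy on a smoothed concave objective is an established method, usually analyzed by convex duality; see Devanur and Jain [DJ], Eghbali and Fazel [EF], and Patton [P]. Comparing the winner's reduced bid with that of the offline choice is the standard step for Adwords [MSVV, BJN]. Randomly permuted triangular instances go back to [KVV, MSVV]. From [KU] we take the capped exponential sums, the idea of running separate triangular instances in groups, and the deduction of (c). The identity $G'=G-g$ does the work of their equalization property.

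## 2. One day

Consider a single day on which advertiser $i$ may spend at most $c_i$. Let $g_i:[0,\infty)\to\mathbb R$ be concave, nondecreasing, $1$-Lipschitz, and constant on $[c_i,\infty)$. The function
$$
G_i(x)=\mathbb E\,g_i(x+Z)=e^x\int_x^\infty e^{-z}g_i(z)\,dz
$$
inherits these four properties. Differentiating gives
$$
G_i'=G_i-g_i. \tag{2}
$$
So $G_i'$ is nonnegative, nonincreasing, and zero on $[c_i,\infty)$. It is also $1$-Lipschitz, being a difference of two nondecreasing $1$-Lipschitz functions.

**Greedy rule.** Let $x_i$ be the spending of $i$ so far today. Give query $t$ to an advertiser maximizing $b_{it}G_i'(x_i)$. Discard it if the maximum is $0$.

**Lemma 3.** *Let $X_i$ and $o_i\in[0,1]$ be the day's total spending of advertiser $i$ under the greedy rule and under the offline optimum, respectively. Then*
$$
\sum_iB_i\bigl(g_i(X_i)+\gamma X_i\bigr)\ \ge\ \sum_iB_i\bigl((1-o_i)\,g_i(0)+o_i\,\mathbb E\,g_i(Z)\bigr).
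$$

*Proof.* We track $\Phi=\sum_iB_i\bigl(G_i(x_i)+\gamma x_i\bigr)$. Suppose query $t$ goes to $j$ and raises $x_j$ by $q$. Either the full bid is charged, so $B_jq=b_{jt}$, or the limit is reached, so $G_j'(x_j+q)=0$. In both cases, using in turn concavity, $\gamma B_j\ge b_{jt}$, and the Lipschitz bound, $\Phi$ increases by at least
$$
B_jq\bigl(G_j'(x_j+q)+\gamma\bigr)\ \ge\ b_{jt}\bigl(G_j'(x_j+q)+q\bigr)\ \ge\ b_{jt}G_j'(x_j).
$$
Hence every query $t$, assigned or discarded, raises $\Phi$ by at least
$$
\max_ib_{it}G_i'(x_i)\ \ge\ \max_ib_{it}G_i'(X_i)\ \ge\ 0.
$$
The bids of $i$ on the queries it wins offline total at least $B_io_i$. Summing over queries therefore gives
$$
\sum_iB_i\bigl(G_i(X_i)+\gamma X_i\bigr)\ \ge\ \sum_iB_i\bigl(G_i(0)+o_iG_i'(X_i)\bigr).
$$
Subtract $\sum_iB_iG_i'(X_i)$ from both sides. By (2), the left side becomes that of the lemma. On the right, the coefficient of $B_i$ becomes
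$$
G_i(0)-(1-o_i)G_i'(X_i)\ \ge\ G_i(0)-(1-o_i)G_i'(0)\ =\ (1-o_i)g_i(0)+o_iG_i(0).\qquad\blacksquare
$$

## 3. The guarantee

Call $U:[0,\infty)\to\mathbb R$ a *value function* if it is concave, nondecreasing, $1$-Lipschitz, and constant on $[D,\infty)$.

Value functions $U_0,\dots,U_D$ define an online algorithm, $\mathrm{Greedy}(U)$. On day $d$, let $y_i$ be the total spending of $i$ on earlier days, and run the greedy rule with
$$
g_i(x)=U_d\bigl(y_i+\min\{x,\delta\}\bigr),\qquad c_i=\min\{\delta,D-y_i\}.
$$
These functions $g_i$ have the four properties required in Section 2.

**Lemma 4.** *Suppose that $U_0(0)=0$ and $U_D(y)=\min\{y,D\}$, and that numbers $\rho_1,\dots,\rho_D$ satisfy*
$$
U_{d-1}(y)\le\min\bigl\{U_d(y),\ \mathbb E\,U_d(y+Y)-\rho_d\bigr\}\qquad(y\ge0,\ 1\le d\le D). \tag{3}
$$
*Then $\mathrm{Greedy}(U)$ satisfies $(1+\gamma)\mathrm{ALG}\ge\sum_d\rho_d\,\mathrm{OPT}_d$.*

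*Proof.* On day $d$, condition (3) says that $g_i(0)\ge U_{d-1}(y_i)$ and $\mathbb E\,g_i(Z)\ge U_{d-1}(y_i)+\rho_d$. So Lemma 3 gives
$$
\sum_iB_iU_d(y_i+X_i)+\gamma\,\mathrm{ALG}_d\ \ge\ \sum_iB_iU_{d-1}(y_i)+\rho_d\,\mathrm{OPT}_d.
$$
Sum over $d$. The sums over $i$ telescope, starting at $0$ and ending at $\mathrm{ALG}$. $\blacksquare$

**Proof of Theorem 1(a).** Take
$$
U_d(y)=\mathbb E\min\bigl\{y,(D-S_{D-d})^+\bigr\}=\mathbb E\min\{D,\,y+S_{D-d}\}-v_{D-d}.
$$
The first expression shows that these are value functions, that $U_d(0)=0$, that $U_D(y)=\min\{y,D\}$, and that $U_{d-1}\le U_d$. The second shows that
$$
\mathbb E\,U_d(y+Y)=U_{d-1}(y)+\rho_d,\qquad\text{where }\rho_d=v_{D-d+1}-v_{D-d}.
$$
So Lemma 4 applies.

Setting $y=0$ gives $\rho_d=\mathbb E\,U_d(Y)$, which is nondecreasing in $d$. Hence
$$
\sum_d\rho_d\,\mathrm{OPT}_d\ \ge\ \rho_1\,\mathrm{OPT}=(v_D-v_{D-1})\,\mathrm{OPT}.
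$$
Under perfect utilization $\mathrm{OPT}_d=\mathrm{OPT}/D$ for all $d$, so the sum equals $(v_D/D)\,\mathrm{OPT}$.

Finally, $\mathrm{Greedy}(U)$ is the KU algorithm. With $r=D-y_i$, the right derivative of $g_i$ at $z$ is $\Pr(S_{D-d}<r-z)$ for $z<c_i$, and $0$ otherwise. So for $0\le x\le c_i$,
$$
G_i'(x)=\mathbb E\,g_i'(x+Z)=\int_x^{c_i}e^{x-z}\Pr(S_{D-d}<r-z)\,dz=1-f(x\mid r,d).\qquad\blacksquare
$$

## 4. The hard instance

**Proof of Theorem 1(b).** Fix positive integers $m\le D$, $n$ and $B$, and write $[n]=\{1,\dots,n\}$. There are $N=n^m$ advertisers, each with budget $B$. A uniformly random bijection, hidden from the algorithm, labels them by the strings $a\in[n]^m$.

On day $d\le m$, go through the prefixes $w\in[n]^{d-1}$ in lexicographic order. For each $w$, and for $k=n,n-1,\dots,1$ in that order, send a batch of $Bn^{m-d}$ queries. On this batch, the advertisers with labels in
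$$
A(w,k)=\{a:\ (a_1,\dots,a_{d-1})=w,\ a_d\le k\}
$$
bid $1$, and all others bid $0$. No queries arrive after day $m$. Here $\gamma=1/B$, which is as small as we like.

*Offline.* Split batch $(w,k)$ evenly among the $n^{m-d}$ labels that begin with $(w,k)$. Every query is sold, and every budget is exhausted on each of the first $m$ days. So $\mathrm{OPT}=mNB$.

*Online.* The bidder set of every earlier batch either contains $A(w,k)$ or is disjoint from it. So permuting the labels inside $A(w,k)$ changes nothing that the algorithm sees up to the end of batch $(w,k)$. The $kn^{m-d}$ labels in $A(w,k)$ therefore all pay the same expected amount in this batch, which is at most $B/k$.

Summing over $k$ and using the daily limit, the expected normalized spending of label $a$ on day $d$ is at most $H(a_d)$, where
$$
H(j)=\min\Bigl\{\delta,\ \sum_{k=j}^n\frac1k\Bigr\}.
$$
Its total spending is also at most $D$. Hence
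$$
\mathbb E\,\mathrm{ALG}\ \le\ B\sum_{a\in[n]^m}\min\Bigl\{D,\ \sum_{d=1}^mH(a_d)\Bigr\}. \tag{4}
$$

To evaluate this sum, generate a uniform label by setting $a_d=\lceil ne^{-Z_d}\rceil$. Then
$$
\sum_{k=a_d}^n\frac1k\ \le\ \ln\frac n{a_d}+\frac1{a_d}\ \le\ Z_d+\frac{e^{Z_d}}n.
$$
Using this when $Z_d<\delta$, and $H\le\delta$ otherwise, we get
$$
H(a_d)\le Y_d+e^\delta/n. \tag{5}
$$
So (4) gives $\mathbb E\,\mathrm{ALG}\le NB(v_m+me^\delta/n)$. For some fixed labeling, the algorithm's expected revenue is therefore at most $(v_m/m+e^\delta/n)\,\mathrm{OPT}$.

Let $n\to\infty$. For $m=D$ the instances have perfect utilization and the bound is $v_D/D$. For $m=1$ the bound is $1-e^{-\delta}$. $\blacksquare$

**Proof of Theorem 1(c).** The difference $\min\{D,S_D\}-\min\{D,S_{D-1}\}$ is nonnegative, and it equals $Y_D$ when $S_D\le D$. Hence
$$
v_D-v_{D-1}\ \ge\ 1-e^{-\delta}-\delta\Pr(S_D>D).
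$$
Since $\mathbb EY<1$, the last probability tends to $0$ by the law of large numbers. Now apply (a) and (b). $\blacksquare$

This completes the proof of Theorem 1.

## 5. The exact ratio for every horizon

We now prove Theorem 2. A stopping time here is a Borel function $\tau$ of $(Z_1,\dots,Z_D)$, with values in $\{1,\dots,D\}$, such that the event $\tau\ge d$ depends only on $Z_1,\dots,Z_{d-1}$. We first define $\rho^*$ as an infimum; the proof shows that it is attained.

### The algorithm

We use the standard backward induction of optimal stopping [CRS]. For a real number $\rho$, define
$$
U_D(y)=\min\{y,D\},\qquad U_{d-1}(y)=\min\bigl\{U_D(y),\ \mathbb E\,U_d(y+Y)-\rho\bigr\}. \tag{6}
$$
Each $U_d$ is a value function, since that class is closed under nonnegative shifts of the argument, averages, adding constants, and minima. We have $U_{D-1}\le U_D$ and the recursion is monotone, so $U_{d-1}\le U_d$ for all $d$. Thus (3) holds with every $\rho_d=\rho$.

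By (6), the process $M_d=U_d(S_d)-\rho d$ is a submartingale, and $M_d\le\min\{D,S_d\}-\rho d$. So every stopping time satisfies
$$
\mathbb EM_1\ \le\ \mathbb EM_\tau\ \le\ \mathbb E\bigl[\min\{D,S_\tau\}-\rho\tau\bigr].
$$
Both inequalities are equalities when $\tau$ is the first $d\ge1$ with $U_d(S_d)=U_D(S_d)$. Indeed, before that time the second term attains the minimum in (6), so the stopped process is a martingale. Therefore
$$
\mathbb E\,U_1(Y)-\rho=\min_\tau\mathbb E\bigl[\min\{D,S_\tau\}-\rho\tau\bigr]. \tag{7}
$$

Since $1\le\tau\le D$, the right side of (7) is positive for $\rho<\rho^*$, zero for $\rho=\rho^*$, and negative for $\rho>\rho^*$. So $\rho^*$ is the unique $\rho$ with $\mathbb E\,U_1(Y)=\rho$. For that $\rho$, a minimizer in (7) attains the infimum defining $\rho^*$.

Take $\rho=\rho^*$. Then (6) gives $U_0(0)=0$, and Lemma 4 shows that $\mathrm{Greedy}(U)$ satisfies $(1+\gamma)\mathrm{ALG}\ge\rho^*\,\mathrm{OPT}$.

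### The matching bound

Let $\tau$ attain $\rho^*$. Write $ne^{-Z_d}=a_d-\xi_d$, with $a_d\in[n]$ and $\xi_d\in[0,1)$. Then $a$ is uniform on $[n]^D$ and independent of $\xi$. For fixed $\xi$, the stopping time is a function $\tau_\xi(a)$ of the label. Whether $\tau_\xi(a)\ge d$ depends only on the prefix $(a_1,\dots,a_{d-1})$.

Draw $\xi$, and independently draw the instance of Section 4 with $m=D$. On day $d$, keep the batches $(w,k)$ only for those prefixes $w$ on which $\tau_\xi\ge d$.

For fixed $\xi$, the list of retained pairs $(w,k)$ does not depend on the random labeling. So the offline assignment and the symmetry argument apply unchanged to every retained batch. Label $a$ now takes part exactly on days $1,\dots,\tau_\xi(a)$, which gives
$$
\mathrm{OPT}=B\sum_a\tau_\xi(a),\qquad
\mathbb E[\mathrm{ALG}\mid\xi]\le B\sum_a\min\Bigl\{D,\ \sum_{d=1}^{\tau_\xi(a)}H(a_d)\Bigr\}.
$$
Averaging over $\xi$ and using (5), we get $\mathbb E\,\mathrm{OPT}=NB\,\mathbb E\tau$ and
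$$
\mathbb E\,\mathrm{ALG}\ \le\ NB\Bigl(\mathbb E\min\{D,S_\tau\}+\frac{e^\delta}{n}\,\mathbb E\tau\Bigr)=\Bigl(\rho^*+\frac{e^\delta}{n}\Bigr)\mathbb E\,\mathrm{OPT}.
$$
So on some fixed instance the algorithm's ratio is at most $\rho^*+e^\delta/n$. Since $n$ and $B$ are arbitrary, Theorem 2 follows. $\blacksquare$

### The case $D=\delta=2$

Put $\rho=1-e^{-h}$ with $0\le h\le2$. For $0\le y\le2$ we have $\mathbb E\,U_2(y+Y)=y+1-e^{y-2}$, so (6) gives $U_1(y)=y-(e^{y-2}-e^{-h})^+$. Hence
$$
\mathbb E\,U_1(Y)=\int_0^2e^{-y}U_1'(y)\,dy=1-(1+h)e^{-2}.
$$
This equals $\rho$ exactly when $(1+h)e^{h-2}=1$, that is, when $h\approx1.208$. So $\rho^*=1-e^{-h}\approx0.701$, which recovers the two-day theorem of [KU].

## References

[BJN] N. Buchbinder, K. Jain and J. Naor. Online primal-dual algorithms for maximizing ad-auctions revenue. *ESA*, 2007.

[CRS] Y. S. Chow, H. Robbins and D. Siegmund. *Great Expectations: The Theory of Optimal Stopping*. Houghton Mifflin, 1971.

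[DJ] N. R. Devanur and K. Jain. Online matching with concave returns. *STOC*, 2012.

[EF] R. Eghbali and M. Fazel. Worst case competitive analysis of online algorithms for conic optimization. arXiv:1611.00507, 2016.

[KU] S. Kang and R. Udwani. The power of flexible budgets in Adwords. arXiv:2610.02479, 2026.

[KVV] R. M. Karp, U. V. Vazirani and V. V. Vazirani. An optimal algorithm for on-line bipartite matching. *STOC*, 1990.

[MSVV] A. Mehta, A. Saberi, U. Vazirani and V. Vazirani. AdWords and generalized online matching. *Journal of the ACM* 54(5), 2007.

[P] K. Patton. Online allocation with concave, diminishing-returns objectives. arXiv:2510.11266, 2025.
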